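\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UST}{\mathrm{UST}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title{On the unsatisfiability of random $3$-SAT formulas\\
with $4$-wise independent clauses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many clauses make a random $3$-SAT formula on $n$ variables unsatisfiable, if each
clause is uniformly distributed but the clauses are only $k$-wise independent?
Caragiannis, Gravin, and Jiang showed that the answer is $\Theta(n^3)$ for
$k\in\{2,3\}$. Their main theorem states that $O(n^2)$ clauses suffice for $k=4$.

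We give a self-contained proof of this theorem that consists of one second-moment
computation and two applications of the Cauchy--Schwarz inequality. It also gives a
stronger bound: a formula with $m\ge 29n^2$ uniform, $4$-wise independent clauses is
satisfiable with probability at most $\frac14(29n^2/m)^2$. The earlier bound was
$O(\max\{n^2/m,\,1/\sqrt n\})$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random formulas are the standard testing ground for the average-case study of
satisfiability (SAT). A basic question about any model of random formulas is how many
clauses it takes before a satisfying assignment is unlikely to exist.

\paragraph{Random SAT.}
If $m$ clauses of three literals over $n$ variables are drawn uniformly and
independently, the expected number of satisfying assignments is $2^n(7/8)^m$. Hence,
linearly many clauses are enough. This calculation multiplies probabilities over all $m$
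clauses, so it depends heavily on their mutual independence.

\paragraph{Limited independence.}
Caragiannis, Gravin, and Jiang~\cite{CGJ} asked what remains true when the clauses are
only $k$-wise independent for a constant $k$. They found a sharp change between $k=3$,
where a formula with $\Omega(n^3)$ clauses may still be likely to be satisfiable, and
$k=4$, where $O(n^2)$ clauses rule this out. The latter theorem is our subject. Its proof
in~\cite{CGJ} is the only one we know of, and is the closest work to ours. Two other
lines of research are relevant.

\begin{description}
\item[Refutation of random formulas.]
Our tools come from this area. Passing from $3$-SAT to parity constraints is Feige's XOR
principle~\cite{Feige02}; see Allen et al.~\cite{AOW15} for its general form, which
treats the Fourier expansion of a clause term by term. Feige and
Ofek~\cite{FO07,FO06} pair up clauses that share two literals. Creating pairs of clauses
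by the Cauchy--Schwarz inequality, and handling the diagonal terms separately, is a
standard step in strong refutation; see Barak and Moitra~\cite{BM16}, as well
as~\cite{CGL07,AOW15,AGK21}.

\item[Pseudo-random instances.]
It is well known that a trace computation of degree $k$ needs only $k$-wise
independence. Alon and Nussboim~\cite{AN08} use this for random graphs. Guruswami et
al.~\cite{GLY25}, following Korten, Pitassi, and Impagliazzo, use it to refute XOR
instances whose variable sets are fixed and whose signs have limited independence. In
the model of~\cite{CGJ}, the variable sets are random as well, and the signs need not
remain $k$-wise independent once we condition on all of them.
\end{description}

\subsection{Problem formulation}
\label{sec:formulation}

Following~\cite{CGJ}, let $\F_k(n,m)$ be the family of distributions over $3$-SAT
formulas with $n$ variables and $m$ uniform, $k$-wise independent clauses. The
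\emph{upper satisfiability threshold} $\UST_k(n)$ answers the following question.
\begin{quote}
What is the least $m$ for which every distribution in $\F_k(n,m)$ produces a satisfiable
formula with probability at most $1/3$?
\end{quote}
Theorem~5.1 of~\cite{CGJ} (in the numbering of the arXiv version) states that
$\UST_4(n)=O(n^2)$. Its proof bounds the probability of satisfiability by $4288n^2/m$ for
$n\ge 10$ and $m\le\sqrt{10}\,n^{5/2}$, and by $O(\max\{n^2/m,\,1/\sqrt n\})$ in general.

\subsection{Our results}
\label{sec:results}

We prove (in \textbf{Theorem~\ref{thm:main}}) that the probability of satisfiability is
at most $\frac14(29n^2/m)^2$ whenever $m\ge 29n^2$. In particular, it is at most
$29n^2/m$ for every $m$, which implies both bounds above. The same argument shows that
every assignment falsifies close to one eighth of the clauses once $m/n^2$ is large (see
\textbf{Theorem~\ref{thm:strong}}). We do not address whether the order $n^2$ is optimal.

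\paragraph{Comparison with the earlier proof.}
The proof in~\cite{CGJ} counts copies of $K_{2,2}$ in a bipartite multigraph, where each
clause joins each of its three pairs of literals to its remaining literal. Satisfiability
raises the leading term of the count from $\frac{81}{64}m^4/n^6$ to at least
$\frac{82}{64}m^4/n^6$. Detecting this gap takes six lemmas, including a classification
of four-clause configurations, a sharp estimate of the expected count, two extremal lower
bounds, and a correction for repeated clauses.

We keep this incidence structure, but record the remaining literal as a \emph{signed} unit
vector. Every clause then has mean zero, so there is no leading term to match and no
configuration to classify. Repeated clauses need no special care. Satisfiability enters
through the identity
\[
1+1+1\;=\;2+2-1\;=\;7-2-2,
\]
which takes the place of the extremal arguments. The identity also lets a single matrix
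handle the linear, quadratic, and cubic parts of a clause, which the XOR principle would
treat separately.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the proof,
followed by its extension to the number of falsified clauses.

\section{Preliminaries}
\label{sec:prelim}

Fix $n\ge3$ variables $x_1,\dots,x_n$ and put $N=n(n-1)$. We identify the literals $x_t$
and $\overline{x_t}$ with the vectors $e_t$ and $-e_t$ in $\R^n$, where $e_t$ is the
$t$-th standard basis vector. An assignment is a vector $\sigma\in\{-1,1\}^n$. It makes a
literal $\ell$ true if $\langle\ell,\sigma\rangle=1$ and false if
$\langle\ell,\sigma\rangle=-1$. A \emph{clause} is a set of three literals on distinct
variables, and is satisfied if one of them is true. An \emph{instance} is a sequence
$C=(c_1,\dots,c_m)$ of clauses, possibly with repetitions. We write $SAT(C)$ if some
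assignment satisfies all of them.

Let $L$ be the set of unordered pairs of literals on distinct variables, so that
$|L|=4\binom n2=2N$. For vectors and matrices alike, $\langle\cdot,\cdot\rangle$ is the
entrywise inner product and $\|\cdot\|$ is the corresponding Euclidean (Frobenius) norm.

\begin{definition}[$k$-clause independence~\cite{CGJ}]
A distribution $\D$ over instances $(c_1,\dots,c_m)$ belongs to $\F_k(n,m)$ if each $c_i$
is uniform over all $8\binom n3$ clauses and any $k$ or fewer of $c_1,\dots,c_m$ are
mutually independent.
\end{definition}

\section{An upper bound for $\UST_4(n)$}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $n\ge3$, $m\ge 29n^2$, and $\D\in\F_4(n,m)$. Then
\[
\Pr_{C\sim\D}[SAT(C)]\le\frac14\left(\frac{29n^2}{m}\right)^2 .
\]
In particular, $\UST_4(n)\le 29n^2$.
\end{theorem}

\begin{proof}
Represent the clause $c_i$ by a matrix $M_i\in\R^{L\times n}$: for each of the three
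literals $\ell\in c_i$, the row indexed by the pair $c_i\setminus\{\ell\}$ is $\ell$, and
all other rows are zero. Define
\[
W=\sum_{i<j}M_i^{\top}M_j .
\]
We show that $\|W\|$ is small on average (Lemma~\ref{lem:upper}) and large for every
satisfiable instance (Lemma~\ref{lem:lower}).

\paragraph{Upper-bounding $\E\|W\|^2$.}
This is the only step that uses the distribution.

\begin{lemma}
\label{lem:upper}
$\displaystyle \E\|W\|^2=\binom m2\frac{9}{|L|}\le\frac{9m^2}{4N}$.
\end{lemma}

\begin{proof}
We have $\E M_i=0$, because $c_i$ completes any given pair by $\ell$ and by $-\ell$ with
the same probability. Expand $\|W\|^2$ into the terms
$\langle M_i^{\top}M_j,\,M_r^{\top}M_s\rangle$ with $i<j$ and $r<s$. If
$(i,j)\ne(r,s)$, some index occurs exactly once among $i,j,r,s$. The term is linear in
the matrix with that index, which is independent of the other (at most three) matrices
taken together. So the term has mean zero.

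The remaining terms are $\|M_i^{\top}M_j\|^2=\tr(M_iM_i^{\top}M_jM_j^{\top})$. The three
nonzero rows of $M_i$ are orthonormal, so $M_iM_i^{\top}$ is diagonal, with ones at the
three pairs contained in $c_i$ and zeros elsewhere. The trace therefore counts the pairs
contained in both $c_i$ and $c_j$, and its mean is $|L|\cdot(3/|L|)^2=9/|L|$.
\end{proof}

\paragraph{Lower-bounding $\|W\|$.}
This step is deterministic.

\begin{lemma}
\label{lem:lower}
If $C$ is satisfiable and $m\ge29n^2$, then
$\displaystyle\|W\|\ge\frac{3m^2}{29nN}$.
\end{lemma}

\begin{proof}
Let $\sigma$ satisfy $C$. Define $w\in\R^L$ by giving a pair weight $1$, $2$, or $7$
according to whether $\sigma$ makes two, one, or none of its literals true. Then
$\|w\|^2=\binom n2(1+4+4+49)=29N$. For every $i$,
\[
\langle w,M_i\sigma\rangle
=\sum_{\ell\in c_i}w_{c_i\setminus\{\ell\}}\,\langle\ell,\sigma\rangle
=\begin{cases}
1+1+1 & \text{if $c_i$ has three true literals,}\\
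2+2-1 & \text{if $c_i$ has two true literals,}\\
7-2-2 & \text{if $c_i$ has one true literal,}
\end{cases}
\]
which is $3$ in each case. Hence, $y=\sum_iM_i\sigma$ satisfies $\langle w,y\rangle=3m$.
Also, $\|M_i\sigma\|^2=3$ and $\|\sigma\sigma^{\top}\|=n$. Using the Cauchy--Schwarz
inequality twice, we get
\begin{equation}
\label{eq:cs}
\frac{\langle w,y\rangle^2}{29N}\;\le\;\|y\|^2
\;=\;3m+2\langle W,\sigma\sigma^{\top}\rangle\;\le\;3m+2n\|W\| .
\end{equation}
The left-hand side is $9m^2/(29N)$, and $3m\le 3m^2/(29N)$ because $m\ge29N$. Thus,
$2n\|W\|\ge 6m^2/(29N)$.
\end{proof}

\paragraph{Combining the two bounds.}
By Lemma~\ref{lem:lower}, Markov's inequality for $\|W\|^2$, and Lemma~\ref{lem:upper},
\[
\Pr_{C\sim\D}[SAT(C)]
\le\frac{9m^2}{4N}\left(\frac{29nN}{3m^2}\right)^2
=\frac{29^2n^2N}{4m^2}
\le\frac14\left(\frac{29n^2}{m}\right)^2 . \qedhere
\]
\end{proof}

\subsection{On the weights and the number of falsified clauses}

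The weights come from the Fourier expansion of a clause. A pair of literals with values
$\alpha,\beta\in\{-1,1\}$ has weight
$g(\alpha,\beta)=3-\frac32(\alpha+\beta)+\alpha\beta$, and $g$ is chosen so that
\[
g(\alpha,\beta)\gamma+g(\alpha,\gamma)\beta+g(\beta,\gamma)\alpha
=3-3(1-\alpha)(1-\beta)(1-\gamma).
\]
The right-hand side is $3$ for a satisfied clause and $-21$ for a falsified one. So the
proof also applies to assignments that are not satisfying.

\begin{theorem}
\label{thm:strong}
Let $n\ge3$, $0<\varepsilon\le1$, $m\ge29n^2/\varepsilon^2$, and $\D\in\F_4(n,m)$. With
probability at least $1-\frac14\bigl(29n^2/(\varepsilon^2m)\bigr)^2$ over $C\sim\D$, every
assignment falsifies between $(1-\varepsilon)m/8$ and $(1+\varepsilon)m/8$ clauses of $C$.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ falsifies $u$ clauses, where $|m-8u|\ge\varepsilon m$. Define $w$
and $y$ from $\sigma$ as before. Inequality~\eqref{eq:cs} still holds, now with
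$\langle w,y\rangle=3(m-u)-21u=3(m-8u)$. Its left-hand side is at least
$9\varepsilon^2m^2/(29N)$, while $3m\le3\varepsilon^2m^2/(29N)$. Hence,
$\|W\|\ge3\varepsilon^2m^2/(29nN)$. By Markov's inequality and Lemma~\ref{lem:upper}, this
has probability at most $\frac14\bigl(29n^2/(\varepsilon^2m)\bigr)^2$.
\end{proof}

\end{document}
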